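\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\spec}[1]{\operatorname{Spec}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\goodquot}{/\negmedspace/}

\title{A short proof of the adjunction between\\ sheafification and lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Perling, the sheafification of graded modules over a Cox ring has an explicit
right adjoint, the lifting functor. We obtain this theorem, in its full equivariant generality,
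from a single application of the universal property of the tensor product. We then compute the
lifting of a dual sheaf. This gives a short proof of Perling's second result, that coherent
torsion free and reflexive sheaves lift to finitely generated modules of the same kind.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field and let a diagonalizable group scheme $G$ act on a
normal affine $K$-variety $W = \spec{S}$. Fix a closed subgroup scheme $H$ of $G$ and put
$T = G/H$, so that $S$ is graded by both character groups $X(G)$ and $X(H)$. We work under the
hypotheses of \cite{Per}, of which the first two concern the quotient.
\begin{itemize}
\item We are given a $G$-invariant open subset $\hat{X} \subseteq W$ with a good quotient
$\pi: \hat{X} \rightarrow X = \hat{X} \goodquot H$.
\item The $T$-invariant affine open subsets cover $X$.
\end{itemize}
The other two say that $S$ is a Cox ring of $X$, with Cox sheaf
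$\sh{S} := \pi_* \sh{O}_{\hat{X}}$.
\begin{itemize}
\item $W \setminus \hat{X}$ contains no divisor of $W$.
\item $X(H)$ is identified with the divisor class group of $X$, and
$\sh{S} \cong \bigoplus_{\alpha \in X(H)} \sh{O}(D_\alpha)$ with the usual multiplication, where
$D_\alpha$ is a Weil divisor of class $\alpha$ (see \ref{cox}).
\end{itemize}
Examples are toric varieties without torus factors and Mori dream spaces. The choice $G = H$
gives the non-equivariant theory.

The {\em sheafification functor} of Cox \cite{Cox} and Perling and Trautmann \cite{PT} turns an
$X(G)$-graded $S$-module $E$ into a $T$-equivariant quasi-coherent sheaf $\widetilde{E}$ on $X$.
In the opposite direction, Perling introduced the {\em lifting functor}
$\sh{F} \mapsto \widehat{\sh{F}}$ and proved that it is right adjoint to sheafification
\cite[Theorem 3.8]{Per}. Barakat and Lange-Hegermann \cite{BLH} used this to present the coherent
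sheaves on a toric variety as a Serre quotient. Perling's proof starts from an auxiliary
quasi-coherent sheaf on $\hat{X}$. He shows that sheafification is left inverse to lifting and
deduces that it is surjective on the relevant spaces of morphisms. He then treats the affine case
by the tensor-Hom adjunction, glues, and passes from $\hat{X}$ to $W$ by excluding torsion
supported on the complement.

The point of this note is that the tensor-Hom adjunction suffices by itself, if it is applied
over the global ring $S$ and not over the rings of an affine covering. Indeed, $\widetilde{E}$ is
the $H$-invariant part of $\sh{S} \otimes_S E$, so one can write down directly all morphisms with
source $\widetilde{E}$. We reprove the two general theorems of \cite{Per} in the following form:
\begin{enumerate}
\item Morphisms $f: \widetilde{E} \rightarrow \sh{F}$ and $g: E \rightarrow \widehat{\sh{F}}$
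correspond bijectively under the rule $f(t \otimes e) = g(e)(t)$ (Theorem \ref{adjoint}).
\item A coherent torsion free (respectively reflexive) sheaf lifts to a finitely generated torsion
free (respectively reflexive) module (Theorem \ref{coherence}, which is \cite[Theorem 4.4]{Per}).
\end{enumerate}
The first proof uses only the definitions. The second rests on a formula for the lifting of a
dual (Proposition \ref{dual}), which replaces the local syzygy arguments of \cite{Per} and the
results on extending coherent and reflexive sheaves from $\hat{X}$ to $W$. No result of
\cite{Per} is assumed. We do not revisit the combinatorics of toric sheaves in \cite[\S 5]{Per}.

The principle behind the first proof is classical and goes back to Kan \cite{Kan}. The local
description of sheafification by tensor products is already in \cite[\S 3]{Cox}. Tonini \cite{Ton}
constructs general sheafification functors as left adjoints of Hom functors and mentions Cox rings
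as an intended application. One could also derive Theorem \ref{adjoint} by a graded form of the
Eilenberg--Watts argument (see \cite{NS} for the ungraded one), which recognizes a right-exact
functor preserving direct sums as a tensor product by means of free presentations. We need no
such step, because our functor is a tensor product by definition. In connection with the second
proof, we mention that finite generation of modules of sections is deduced from an embedding and
left-exactness in \cite{KW} as well.

\section{Preliminaries}

\begin{sub}\label{gradings}
We regard $X(T)$ as the kernel of $X(G) \twoheadrightarrow X(H)$. For an $X(G)$-graded object $E$
and $\chi \in X(G)$ with image $\alpha \in X(H)$, the component of $X(H)$-degree $\alpha$ is
written
\begin{equation*}
E_{(\alpha)} = E_{(\chi)} = \bigoplus_{\eta \in X(T)} E_{\chi + \eta}.
\end{equation*}
Shifts are defined by $E(\chi)_\psi = E_{\chi + \psi}$. By a {\em graded module} we mean an
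$X(G)$-graded $S$-module, and $\Hom^{X(G)}_S$ stands for degree preserving homomorphisms.
\end{sub}

\begin{sub}\label{charts}
We call a $T$-invariant affine open subset of $X$ a {\em chart}. Finitely many charts cover $X$.
The intersection of two charts is a chart, being the good quotient of an intersection of two
affine open subsets of $W$. By an {\em equivariant sheaf} we mean a $T$-equivariant quasi-coherent
sheaf on $X$. Its sections over a chart are $X(T)$-graded. An $\sh{O}_X$-linear map between such
sheaves is equivariant if and only if it preserves these gradings, and we write
$\Hom^T_{\sh{O}_X}$ for the space of these maps.
\end{sub}

\begin{sub}\label{sheafification}
For a graded module $E$ and an affine open $U \subseteq X$, one defines $\Gamma(U, \widetilde{E})$
as the $H$-invariant sections over $\pi^{-1}(U)$ of the sheaf on $W$ associated to $E$. As
$\pi^{-1}(U)$ is affine with coordinate ring $\sh{S}(U)$, these are
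$(\sh{S}(U) \otimes_S E)_{(0)}$. In other words,
\begin{equation*}
\widetilde{E} = (\sh{S} \otimes_S E)_{(0)}.
\end{equation*}
If $U$ is a chart, then $\sh{S}(U) \otimes_S E$ is $X(G)$-graded by total degree, and this gives
the equivariant structure of $\widetilde{E}$. In particular, $\sh{O}(\chi) := \widetilde{S(\chi)}$
is the sheaf $\sh{S}_{(\chi)}$, in which the elements of $\sh{S}(U)_{\chi + \eta}$ have degree
$\eta \in X(T)$.
\end{sub}

\section{The right adjoint}

\begin{definition}
The {\em lifting} of an equivariant sheaf $\sh{F}$ is the graded module
\begin{equation*}
\widehat{\sh{F}} = \bigoplus_{\chi \in X(G)} \widehat{\sh{F}}_\chi, \qquad
\widehat{\sh{F}}_\chi = \Hom^T_{\sh{O}_X}(\sh{O}(-\chi), \sh{F}).
\end{equation*}
The product of $s \in S_\psi$ and $\phi \in \widehat{\sh{F}}_\chi$ is given by
$(s\phi)(t) = \phi(st)$ for local sections $t$ of $\sh{O}(-\chi - \psi)$.
\end{definition}

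This is \cite[Definition 3.4]{Per} with the global sections taken summand by summand, as in
\cite[Remark 3.5]{Per}, and with the sign convention of \cite[2.7]{Per} written out.

\begin{theorem}\label{adjoint}
Lifting is right adjoint to sheafification, and in particular left-exact. More precisely, for
every graded module $E$ and every equivariant sheaf $\sh{F}$, the rule
\begin{equation}\label{rule}
f(t \otimes e) = g(e)(t) \qquad
\text{($e \in E_\chi$, $t$ a local section of $\sh{O}(-\chi)$)}
\end{equation}
defines a natural bijection $f \leftrightarrow g$ between
$\Hom^T_{\sh{O}_X}(\widetilde{E}, \sh{F})$ and $\Hom^{X(G)}_S(E, \widehat{\sh{F}})$.
\end{theorem}

\begin{proof}
The sheaf $\sh{S} \otimes_S E$ is the quotient of $\sh{S} \otimes_K E$ by the relations
$st \otimes e = t \otimes se$. Taking $X(H)$-degree zero, we see that $\widetilde{E}$ is the
quotient of
\begin{equation*}
\bigoplus_{\chi \in X(G)} \sh{O}(-\chi) \otimes_K E_\chi
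\end{equation*}
by the same relations for $e \in E_\chi$, $s \in S_\psi$, and local sections $t$ of
$\sh{O}(-\chi - \psi)$. Hence (\ref{rule}) identifies the $\sh{O}_X$-linear maps
$f: \widetilde{E} \rightarrow \sh{F}$ with the families of $K$-linear maps
$g: E_\chi \rightarrow \Hom_{\sh{O}_X}(\sh{O}(-\chi), \sh{F})$, $\chi \in X(G)$, which for all
such $e, s, t$ satisfy
\begin{equation}\label{balanced}
g(e)(st) = g(se)(t).
\end{equation}
For $e \in E_\chi$ and a homogeneous section $t$ of $\sh{O}(-\chi)$ over a chart, $t \otimes e$
has the same $X(T)$-degree as $t$. So $f$ is equivariant if and only if every $g(e)$ is, i.e., if
and only if $g(E_\chi) \subseteq \widehat{\sh{F}}_\chi$ for all $\chi$. In that case
(\ref{balanced}) reads $s\,g(e) = g(se)$, which says that $g$ is $S$-linear. Finally, (\ref{rule})
is preserved by composition with morphisms $E' \rightarrow E$ and $\sh{F} \rightarrow \sh{F}'$,
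so the bijection is natural.
\end{proof}

\begin{remark}
Only the first two hypotheses of the introduction were used. Thus the theorem holds also when $S$
is not a Cox ring, and regardless of normality and of the codimension of $W \setminus \hat{X}$.
\end{remark}

The proof of the adjunction is now complete. For the next section we need to know that the
counit is invertible. This is \cite[Proposition 3.6 and Remark 3.9]{Per}, and here our argument
is essentially Perling's.

\begin{proposition}\label{counit}
For every equivariant sheaf $\sh{F}$, the counit
$(\sh{S} \otimes_S \widehat{\sh{F}})_{(0)} \rightarrow \sh{F}$, $t \otimes \phi \mapsto \phi(t)$,
is an isomorphism.
\end{proposition}

\begin{proof}
The sheaves $\sh{S}_{(\alpha)}$ are coherent, so
$\sh{M} := \bigoplus_{\alpha \in X(H)} \shom_{\sh{O}_X}(\sh{S}_{(-\alpha)}, \sh{F})$ is a
quasi-coherent $X(H)$-graded $\sh{S}$-module, with $(t\phi)(t') = \phi(tt')$. A homomorphism from
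a finitely generated graded module to a graded module is uniquely a finite sum of homogeneous
ones \cite[Cor.~2.4.4]{NO}. We apply this to a map $\sh{O}(-\chi) \rightarrow \sh{F}$ on each
member of a finite covering by charts. By uniqueness the components glue, and therefore
$\Hom_{\sh{O}_X}(\sh{O}(-\chi), \sh{F}) = \bigoplus_{\eta \in X(T)} \widehat{\sh{F}}_{\chi + \eta}$.
As $X$ is noetherian, it follows that $\Gamma(X, \sh{M}) = \widehat{\sh{F}}$.

Since $\pi$ is affine, $\sh{M} = \pi_* \sh{N}$ for a quasi-coherent sheaf $\sh{N}$ on $\hat{X}$.
The direct image of $\sh{N}$ on $W$ is quasi-coherent, hence associated to its module of global
sections $\widehat{\sh{F}}$. So the multiplication map
$\sh{S} \otimes_S \widehat{\sh{F}} \rightarrow \sh{M}$ is an isomorphism. Evaluation at $1$
identifies $\sh{M}_{(0)}$ with $\sh{F}$, and in degree zero our map becomes
$t \otimes \phi \mapsto (t\phi)(1) = \phi(t)$.
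\end{proof}

\section{Coherence}

We now use that $S$ is a Cox ring. For a coherent equivariant sheaf $\sh{E}$ we write
$\sh{E}^\vee = \shom_{\sh{O}_X}(\sh{E}, \sh{O}_X)$. For a finitely generated graded module $N$ we
write $N^\vee = \Hom_S(N, S)$, which is graded by $(N^\vee)_\chi = \Hom^{X(G)}_S(N, S(\chi))$.

\begin{sub}\label{cox}
The fourth hypothesis means that $\sh{S}_{(\alpha)} \cong \sh{O}(D_\alpha)$, and that the product
in $\sh{S}$ is the product of rational functions followed by an isomorphism
$\sh{O}(D_\alpha + D_\beta) \cong \sh{O}(D_{\alpha + \beta})$. In \cite{Per} it is stated in terms
of global sections and used in the present sense (see the proof of
\cite[Proposition 3.3 (ii)]{Per}, and Example \ref{product} below). For Weil divisors on the
normal variety $X$ we have $\shom_{\sh{O}_X}(\sh{O}(D), \sh{O}(D')) = \sh{O}(D' - D)$. So
multiplication gives isomorphisms
\begin{equation*}
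\sh{O}(\chi + \psi) \overset{\cong}{\longrightarrow}
\shom_{\sh{O}_X}(\sh{O}(-\chi), \sh{O}(\psi)),
\end{equation*}
which are equivariant because degrees add. Moreover, $\Gamma(X, \sh{S}) = S$ by the normality of
$W$ and the third hypothesis, so the invariant global sections of the left hand side are
$S_{\chi + \psi}$. By setting $\psi = 0$ and by taking invariant global sections, respectively,
we get
\begin{equation}\label{rankone}
\sh{O}(-\chi)^\vee \cong \sh{O}(\chi) \qquad \text{and} \qquad
\widehat{\sh{O}(\psi)} \cong S(\psi).
\end{equation}
\end{sub}

If $N$ is a finitely generated graded module, then $\widetilde{N}$ is a quotient of a finite sum
of sheaves $\sh{O}(\chi)$ and hence coherent. The adjunction computes the lifting of its dual.

\begin{proposition}\label{dual}
For every finitely generated graded module $N$, the lifting of $(\widetilde{N})^\vee$ is
isomorphic to $N^\vee$.
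\end{proposition}

\begin{proof}
In degree $\chi$ we have
\begin{equation*}
\Hom^T_{\sh{O}_X}\big(\sh{O}(-\chi), (\widetilde{N})^\vee\big)
\cong \Hom^T_{\sh{O}_X}\big(\widetilde{N}, \sh{O}(-\chi)^\vee\big)
\cong \Hom^{X(G)}_S(N, S(\chi)).
\end{equation*}
Indeed, the first two spaces both consist of the equivariant pairings
$\sh{O}(-\chi) \times \widetilde{N} \rightarrow \sh{O}_X$, and the second isomorphism is
Theorem \ref{adjoint} together with (\ref{rankone}). By (\ref{rule}), the pairing which
corresponds to $u \in (N^\vee)_\chi$ is $(t, t' \otimes n) \mapsto t t' u(n)$. Replacing $u$ by
$su$ has the same effect as replacing $t$ by $st$, so the sum of these isomorphisms is $S$-linear.
\end{proof}

\begin{theorem}\label{coherence}
For a coherent equivariant sheaf $\sh{E}$ the following holds.
\begin{enumerate}[(i)]
\item If $\sh{E}$ has no torsion, then $\widehat{\sh{E}}$ is a finitely generated torsion free
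$S$-module.
\item If $\sh{E}$ is reflexive, then $\widehat{\sh{E}}$ is a finitely generated reflexive
$S$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose finitely many generators of $\sh{E}^\vee$ over each member of a finite covering by charts.
By Proposition \ref{counit}, each of them is a finite sum of tensors $t \otimes \phi$ with $\phi$
homogeneous in the lifting of $\sh{E}^\vee$. Let $N$ be the submodule generated by these finitely
many $\phi$. The map $\widetilde{N} \rightarrow \sh{E}^\vee$ is surjective by construction. It is
injective by Proposition \ref{counit}, because $\sh{S}(U)$ is flat over $S$ for affine $U$.

By Proposition \ref{dual}, the lifting of $\sh{E}^{\vee\vee}$ is therefore $N^\vee$. As the dual
of a finitely generated module over a noetherian domain, $N^\vee$ is finitely generated and
reflexive \cite[Cor.~1.2]{Har}. This proves (ii). If $\sh{E}$ is torsion free, then it embeds into
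$\sh{E}^{\vee\vee}$. By left-exactness $\widehat{\sh{E}}$ embeds into $N^\vee$, which proves (i).
\end{proof}

We close with an example which explains why the Cox ring hypothesis has to be read as in
\ref{cox}. An isomorphism $S \cong \bigoplus_\alpha \Gamma(X, \sh{O}(D_\alpha))$ of graded
$S_{(0)}$-modules, with no condition on the product, would not suffice for
Theorem \ref{coherence}.

\begin{example}\label{product}
Let $G = H = \mathbb{G}_m$ and $C = K[x_1, x_2, y_1, y_2]$ with $\deg x_i = 1$ and
$\deg y_i = -1$. This is the Cox ring of the quadric cone $X = \spec{C_0}$. Put $h = x_1 y_1$ and
define a subring $S \subseteq C$ by $S_n = C_n$ and $S_{-n} = h^n C_{-n}$ for $n \geq 0$. It is
spanned by the monomials in a rational polyhedral cone, so it is normal and finitely generated.
With $\hat{X} = W$ the first three hypotheses hold, and $S \cong C$ as graded $C_0$-modules.
However, the lifting of $\sh{O}_X$ is an $S$-submodule of the fraction field of $C$ whose part of
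degree $n \geq 0$ is $h^{-n} C_n$. It contains all powers of $x_1/h = 1/y_1$, which is not
integral over $S$, and so it is not finitely generated.
\end{example}

\end{document}
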